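\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\fw}{\text{fw}}
\newcommand{\bw}{\text{bw}}
\newcommand{\capa}{\text{cap}}
\newcommand{\rot}{\text{rot}}
\newcommand{\ZZ}{\mathbf{Z}}

\title{Schnyder woods of maps of genus at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonçalves, Knauer and Lévêque conjectured that a map on an orientable surface of genus $g\ge 1$
has a Schnyder wood if and only if it is essentially $3$-connected. This is known to be true for $g=1$.
We disprove the conjecture for every $g\ge 2$, by polyhedral maps of arbitrarily large face-width.

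We then determine which maps of face-width at least $144g$ have a Schnyder wood. They are exactly those in which
$2g-2$ units of surplus can be placed so that a cut inequality holds for every disk.
A face-width linear in $g$ is necessary for this criterion. The proof uses a min-max theorem for flows of prescribed homology.
With no assumption on the face-width, deciding whether an essentially $3$-connected map has a Schnyder wood is NP-complete.
\end{abstract}

Every plane triangulation has a Schnyder wood~\cite{schnyder}, and this structure underlies many results on drawing, encoding
and enumerating planar graphs. Felsner~\cite{felsner} and Miller~\cite{miller} extended it to $3$-connected plane graphs,
and Gonçalves and Lévêque~\cite{gl} to maps on the torus. For triangulations of higher genus, Castelli Aleardi, Fusy and Lewiner~\cite{cfl}
introduced a version in which some edges are exempt from the local rules.

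Gonçalves, Knauer and Lévêque~\cite{gkl} gave a definition that needs no exceptions and applies to all maps on orientable surfaces.
A \emph{map} is a graph drawn in a closed oriented surface so that each face is an open disk; loops and parallel edges are allowed.
A \emph{node} of a map is a vertex or a face, and its \emph{degree} is the number of its angles.
A \emph{Schnyder wood} is a labeling of the angles by elements of $\ZZ_3$ such that
\begin{itemize}
\item when we pass from an angle to the next one counterclockwise around a node, the label stays the same or increases by one, and
\item no node has the same label at all its angles.
\end{itemize}
In~\cite{gkl} these are called \textsc{edge}, $\mathbb{N}^*$-\textsc{vertex}, $\mathbb{N}^*$-\textsc{face} angle labelings.
They are in bijection with the usual description by colored and directed edges.

A map of positive genus is \emph{essentially $3$-connected} if its lift to the universal cover is simple and $3$-connected.
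This property is necessary for the existence of a Schnyder wood~\cite{gkl}, and on the torus it is also sufficient~\cite{gl}.

\begin{conjecture}[{Gonçalves, Knauer and Lévêque~\cite[Section~2.5]{gkl}}]\label{conj}
A map on an orientable surface of genus $g\ge 1$ has a Schnyder wood if and only if it is essentially $3$-connected.
\end{conjecture}

The earlier work for $g\ge 2$ concerns mainly triangulations, which are the subject of a separate, weaker conjecture in~\cite{gkl}.
Albar, Gonçalves and Knauer~\cite{agk} proved that simple triangulations have orientations with the outdegrees that a Schnyder wood requires.
Suagee~\cite{suagee} constructed Schnyder woods in triangulations whose edge-width is exponential in the genus.
We consider general maps, and show that Conjecture~\ref{conj} fails in every genus that was left open.

A map is \emph{polyhedral} if its faces are bounded by cycles and any two of them are disjoint or meet in a single vertex or a single edge.
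Polyhedral maps are simple and $3$-connected, and so are their lifts.
The \emph{face-width} of a map is the least number of points in which a non-contractible closed curve meets the graph.

\begin{theorem}\label{thm-counter}
For all integers $g\ge 2$ and $w$, the orientable surface of genus $g$ carries a polyhedral map of face-width at least $w$
that has no Schnyder wood.
\end{theorem}

So no assumption on the face-width repairs the conjecture, and a different condition is needed.
Our main positive result gives one. Each edge has four \emph{incidences} with nodes, namely its two ends and its two sides.
A \emph{supply} is a set of incidences that contains either none or exactly three of the incidences of each edge,
and a positive multiple of three of the incidences of each node. The places where the label changes in a Schnyder wood form a supply.

The vertices, edges and faces of a map are its \emph{cells}. A \emph{surplus} is a function $z$ from the cells to the non-negative integers
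whose values sum to $2g-2$. Given $z$, let
$$d(c)=\begin{cases}3z(c)+3&\text{if $c$ is a node,}\\ 3z(c)-3&\text{if $c$ is an edge.}\end{cases}$$
For a set $U$ of cells, let $z(U)$ and $d(U)$ be the sums of these functions over $U$, and let $\capa(U)$ be the number of
incidences between a node in $U$ and an edge not in $U$. Joining the angles that are consecutive around a node gives a map $A$ whose faces
correspond to the cells. We call $U$ a \emph{disk} if it consists of the faces of $A$ inside a contractible cycle of $A$.
The surplus $z$ is \emph{locally feasible} if $d(U)\le\capa(U)$ for every disk $U$.

\begin{theorem}\label{thm-main}
Let $G$ be a map on an orientable surface of genus $g\ge 2$, with face-width at least $144g$. The following claims are equivalent.
\begin{itemize}
\item[(a)] $G$ has a Schnyder wood.
\item[(b)] $G$ has a supply.
\item[(c)] $G$ has a locally feasible surplus.
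\end{itemize}
\end{theorem}

For fixed $g$ there are polynomially many surpluses, and thus (b) can be tested by polynomially many maximum flow computations.
We have not optimized the constant $144$, but the order of the bound cannot be improved in the implication from (c) to (a).

\begin{theorem}\label{thm-tight}
For every $g\ge 8$, there is a polyhedral map of genus $g$ and face-width at least $\lfloor g/4\rfloor/4$ that has a locally feasible
surplus but no Schnyder wood.
\end{theorem}

For small face-width even a supply does not guarantee a Schnyder wood, and no efficiently testable criterion can be expected.

\begin{theorem}\label{thm-np}
It is NP-complete to decide whether a map has a Schnyder wood, even for essentially $3$-connected maps whose graph is simple and $3$-connected.
\end{theorem}

Our method comes from the work of Dvořák and Pekárek~\cite{dp} on $3$-coloring near-quadrangulations of the cylinder and the torus.
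They encode a labeling by $\ZZ_3$ as a flow whose sources and sinks are divisible by three, and fix the sources and sinks first.
What remains is a congruence in the non-contractible direction. A min-max theorem shows that it can be met unless the dual graph contains
an obstruction of small slack, and large width excludes such obstructions.
Bang, Dvořák, Heath and Lidický~\cite{bdhl} carried this method to $3$-colorings on all orientable surfaces.
In our setting, the sources and sinks are given by the surplus. The new difficulty is that the slack of a cycle depends on how the cycle turns,
and we control this by a vector field.

Section~\ref{sec-flow} gives the translation to flows and the min-max lemma. Theorem~\ref{thm-counter} is proved in Section~\ref{sec-counter},
Theorems~\ref{thm-main} and~\ref{thm-tight} in Section~\ref{sec-wide}, and Theorem~\ref{thm-np} in Section~\ref{sec-np}.

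\section{Labelings and flows}\label{sec-flow}

Let $G$ be a map on a surface $\Sigma$ of genus $g\ge 1$. The \emph{radial map} $Q$ has the nodes of $G$ as its vertices. For each angle of $G$, it has an edge
joining the vertex and the face of that angle. The faces of $Q$ are quadrilaterals, one for each edge of $G$, and we call them \emph{tiles}.
The face-width of $G$ is half the length of a shortest non-contractible closed walk in $Q$. We write $\tilde Q$ for the lift of $Q$ to the universal cover.
We use the following standard characterization.

\begin{lemma}[see Mohar~\cite{mohar}]\label{lemma-ess}
The map $G$ is essentially $3$-connected if and only if $\tilde Q$ is simple and each of its $4$-cycles bounds a tile.
\end{lemma}

We regard each tile as a unit square. The \emph{center} of a node is the corresponding vertex of $Q$, and the center of an edge of $G$ is the center of its tile.
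We draw $A$ with its vertices at the midpoints of the edges of $Q$. In each tile, $A$ has four straight arcs, each cutting off one corner.
We direct each arc so that this corner is on its left. Thus the arcs of $A$ correspond to the incidences of $G$.
They run counterclockwise around each node and clockwise around the center of each tile. The four arcs in a tile form a \emph{diamond}.

Walks and cycles in $A$ have a direction of traversal, but they may use an arc in either direction.
Let $\fw(C)$ and $\bw(C)$ be the numbers of forward and backward steps of a walk $C$.
For a real function $x$ on the arcs, let $\int_C x$ be the sum of $x$ over the forward steps minus its sum over the backward steps.
Let $\partial c$ denote the counterclockwise boundary of the face of $A$ that corresponds to a cell $c$.
We say that $x$ is a \emph{$d$-flow} if $\int_{\partial c}x=d(c)$ for every cell $c$; it is then a flow in the dual of $A$, from the edges of $G$ to the nodes.
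If a cycle $C$ has a disk $U$ on its left, then every $d$-flow $x$ satisfies
\begin{equation}\label{eq-disk}
\int_C x=d(U),\qquad\text{and moreover}\qquad \fw(C)=\capa(U).
\end{equation}

The \emph{increment} of an arc in a Schnyder wood is the label of its head minus the label of its tail, viewed as an integer $0$ or $1$.
The increments around each cell sum to a multiple of three.

\begin{observation}\label{obs-easy}
If $G$ has a Schnyder wood, then it has a supply. If $G$ has a supply, then it has a locally feasible surplus.
\end{observation}
\begin{proof}
The arcs of increment $1$ form a supply. Let $x$ be the characteristic function of any supply. Define $z$ so that the sum of $x$ is $3+3z(c)$
around each node $c$ and $3-3z(c)$ around each edge $c$. Then $z$ is non-negative and integral. Each arc belongs to one node and one edge,
so the sum of $z$ equals the number of edges minus the number of nodes, which is $2g-2$. Hence $z$ is a surplus and $x$ is a $d$-flow.
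Since $\int_C x\le\fw(C)$ for every cycle $C$, local feasibility follows from~(\ref{eq-disk}).
\end{proof}

The correspondence between labelings and flows, including the role of congruences on non-contractible cycles, appears in~\cite{gkl} in the language of orientations.
The next lemma is the min-max statement that we need. Its proof is the usual shortest path argument for flows of prescribed homology; compare~\cite{bdhl,cen}.

\begin{lemma}\label{lemma-minmax}
Let $z$ be a surplus and let $x$ be a real $d$-flow such that $\int_C x\in 3\ZZ$ for every closed walk $C$ in $A$.
If $\int_C x\le\fw(C)$ for every cycle $C$ in $A$, then $G$ has a Schnyder wood.
\end{lemma}
\begin{proof}
Adding the differences of a real function on the vertices of $A$ does not change the integral along any closed walk.
Hence we can assume that $x$ vanishes on a spanning tree of $A$, and then all its values are in $3\ZZ$.
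Give an arc $a$ length $1-x(a)$ when it is traversed forward and length $x(a)$ when it is traversed backward.
A cycle $C$ has length $\fw(C)-\int_C x\ge 0$, and going along one arc and back has length $1$. Thus no closed walk has negative length.

Let $\ell(\alpha)$ be the distance from a fixed angle to the angle $\alpha$. For each arc $a$ from $\alpha$ to $\beta$, the integer
$x'(a)=x(a)+\ell(\beta)-\ell(\alpha)$ lies in $\{0,1\}$ and is congruent to $\ell(\beta)-\ell(\alpha)$ modulo $3$.
The sum of $x'$ around each node $c$ is $d(c)>0$. Therefore, $\ell$ reduced modulo $3$ is a Schnyder wood.
\end{proof}

\section{Maps without Schnyder woods}\label{sec-counter}

It was observed in~\cite[Section~2.3]{gkl} that if $g\ge 2$ and all nodes have degree at most five, then every Schnyder wood has an edge whose four angles
have the same label. Our counterexamples combine this with the fact that such an edge cannot lie on a triangular face.

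\begin{observation}\label{obs-three}
A supply contains exactly three incidences of each node of degree at most five, and exactly three incidences of each edge that lies on a triangular face.
\end{observation}
\begin{proof}
The first claim is immediate. In particular, a supply contains all three incidences of a triangular face, and thus at least one incidence of each of its edges.
\end{proof}

We use the classical snub construction. Let $M$ be a polyhedral map, and form the map $A$ for $M$.
In each diamond, two opposite arcs go around vertices of $M$; join their tails by a diagonal.
The resulting undirected map $S(M)$ is the \emph{snub} of $M$.

\begin{lemma}\label{lemma-snub}
If $M$ is polyhedral, then so is $S(M)$. Every vertex of $S(M)$ has degree five, and every edge of $S(M)$ lies on a triangular face.
Each face of $S(M)$ is a triangle or corresponds to a node of $M$ of the same degree.
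\end{lemma}
\begin{proof}
Each angle of $M$ is the tail of exactly one arc going around a vertex, so it is incident with four arcs and one diagonal.
Each arc lies in a diamond, and each diamond is split into two triangles. This gives the claims on degrees and triangles.

Since $M$ is polyhedral, the faces of $A$ are bounded by cycles. Two nodes of $M$ share at most one angle, and so do two edges of $M$.
A node and an edge share either no angle or just the two ends of one arc. Hence $A$ is polyhedral, and splitting faces by diagonals preserves this property.
\end{proof}

For positive integers $h$ and $k$, let $B(h,k)$ be the box $[0,(2h+1)k]\times[0,3k]\times[0,k]$ with the $h$ holes
$((2i-1)k,2ik)\times(k,2k)\times[0,k]$ removed, where $i=1,\ldots,h$. Its boundary is a surface of genus $h$.
The unit squares of the integer grid form a polyhedral map on it, in which all vertices have degree $3$, $4$ or $5$.

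\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $M$ be the map on the boundary of $B(g,k)$, and let $G=S(M)$. By Lemma~\ref{lemma-snub}, $G$ is polyhedral,
all its nodes have degree at most five, and each of its edges lies on a triangular face.
If $G$ had a supply, then by Observation~\ref{obs-three} it would have as many edges as nodes.
Euler's formula would then give $g=1$. By Observation~\ref{obs-easy}, $G$ has no Schnyder wood.

It remains to bound the face-width. Draw each vertex of $G$ close to the corresponding vertex of $M$, so that every face of $G$
has diameter at most $2$ in the maximum norm. A closed curve that meets $G$ in fewer than $k/4$ points then has diameter less than $k/2$.
The surface is also tiled by squares of side $k$, and such a curve lies in the open star of a vertex of this coarser tiling.
That star is a disk, so the curve is contractible. Hence the face-width is at least $k/4$, and we take $k\ge 4w$.
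\end{proof}

\section{Maps of large face-width}\label{sec-wide}

Throughout this section, $g\ge 2$ and $z$ is a surplus. A \emph{$z$-field} is a continuous nowhere-zero vector field on $\Sigma$ minus the centers of the cells,
with index $-z(c)$ at the center of each cell $c$.
For a piecewise smooth closed curve $C$ without cusps in the domain of a nowhere-zero field $\xi$, let $\rot_\xi(C)$ be the number of counterclockwise turns that the tangent of $C$ makes
relative to $\xi$. This integer does not depend on the metric used to measure angles.
We use the Poincaré--Hopf theorem in the following form. If $R$ is a compact surface whose boundary curves are directed with $R$ on their left, then the sum of their
rotation numbers is $\chi(R)$ minus the sum of the indices of $\xi$ in $R$.
In particular, if $\xi$ is a $z$-field and a cycle $C$ of $A$ has a disk $U$ on its left, then
\begin{equation}\label{eq-ph}
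\rot_\xi(C)=1+z(U).
\end{equation}

Consider a cycle $C$ of $A$ other than a diamond. The points where $C$ crosses edges of $Q$ divide it into \emph{runs}.
A run lies in one tile and has $r\in\{1,2,3\}$ arcs, which are all forward or all backward.
The corners of the tile to the right of the run form a path in $Q$. This path has length $3-r$ for a forward run and $r-1$ for a backward run.
These paths concatenate to a closed walk $W(C)$ in $Q$ that is freely homotopic to $C$.
Let $L(C)$ be the sum of $(3-r)/2$ over the forward runs and of $3(r-1)/2$ over the backward runs. Clearly,
\begin{equation}\label{eq-lw}
L(C)\ge |W(C)|/2.
\end{equation}
The next lemma expresses the slack in Lemma~\ref{lemma-minmax} through $L(C)$ and the rotation number.

\begin{lemma}\label{lemma-slack}
For every $z$-field $\xi$, there is a real $d$-flow $x$ such that $\int_C x\in 3\ZZ$ for every closed walk $C$ in $A$, and
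$$\fw(C)-\int_C x=L(C)-3\,\rot_\xi(C)$$
for every cycle $C$ of $A$ other than a diamond.
\end{lemma}
\begin{proof}
We measure angles in the flat metric given by the tiles. For an arc $a$, let $2\pi\theta(a)$ be the angle by which $\xi$ turns along $a$, and let $x(a)=\frac34-3\theta(a)$.

At each vertex of $A$, let $u$ be the unit vector that points along the edge of $Q$ towards the center of a face of $G$.
Between the tail and the head of any arc, $u$ turns by a quarter turn counterclockwise. Hence $x(a)/3$ is the number of turns that $u$ makes relative to $\xi$ along $a$.
It follows that $\int_C x\in 3\ZZ$ for every closed walk $C$.

Let $2\pi t(C)$ be the total turning of a cycle $C$ in the flat metric. Then $\rot_\xi(C)=t(C)-\int_C\theta$, and thus
\begin{equation}\label{eq-int}
\int_C x=\tfrac34\bigl(\fw(C)-\bw(C)\bigr)+3\,\rot_\xi(C)-3t(C).
\end{equation}
If $c$ is a node and $C=\partial c$, then $\bw(C)=0$ and $t(C)=\fw(C)/4$. If $c$ is an edge and $C=\partial c$, then $\fw(C)=0$, $\bw(C)=4$ and $t(C)=1$.
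In both cases, (\ref{eq-ph}) and (\ref{eq-int}) give $\int_C x=d(c)$. Hence $x$ is a $d$-flow.

Suppose now that $C$ is not a diamond. By (\ref{eq-int}),
$$\fw(C)-\int_C x+3\,\rot_\xi(C)=\tfrac14\fw(C)+\tfrac34\bw(C)+3t(C).$$
We compute $t(C)$ run by run, measuring from the normal of the side where the run enters its tile to the normal of the side where it leaves.
A forward run of $r$ arcs contributes $(2-r)/4$ to $t(C)$, and so $(3-r)/2$ to the right-hand side.
A backward run of $r$ arcs contributes $(r-2)/4$ to $t(C)$, and so $3(r-1)/2$ to the right-hand side. The total is $L(C)$.
\end{proof}

We now need a $z$-field relative to which no non-contractible cycle rotates much.
The construction uses the system of loops given by a shortest path tree and a dual spanning tree, as in~\cite{eppstein,ew}.

\begin{lemma}\label{lemma-field}
Let $w$ be the face-width of $G$. There is a $z$-field $\xi$ such that every non-contractible cycle $C$ of $A$ satisfies
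$$|\rot_\xi(C)|\le 24g\,|W(C)|/w.$$
\end{lemma}
\begin{proof}
Fix a node $p$ and a breadth-first search tree $T$ of $Q$ rooted at $p$. Choose a spanning tree of the dual of $Q$ that crosses no edge of $T$.
Exactly $2g$ edges of $Q$ are used by neither tree. Each of them, together with the two paths in $T$ from its ends to $p$, forms a closed walk based at $p$.
This walk is a concatenation of three shortest paths of $Q$. The $2g$ walks are homotopic, with $p$ fixed, to simple loops
$\lambda_1,\ldots,\lambda_{2g}$ that meet only in $p$ and cut $\Sigma$ into a $4g$-gon $\Pi$.

Identify $\Pi$ with a regular Euclidean polygon whose sides are glued by isometries. This gives a second flat metric on $\Sigma-p$.
Take a constant vector field on $\Pi$. Its values on the two sides of a loop $\lambda_j$ differ by a rotation through an angle of at most $\pi$,
and we interpolate between them in a very thin neighborhood of $\lambda_j-p$. We obtain a nowhere-zero field $\xi_0$ on $\Sigma-p$, whose index at $p$ is $2-2g$.
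Consider a closed curve that consists of $n$ straight chords of $\Pi$ between midpoints of sides, and that crosses a side between consecutive chords.
At each crossing, both the curve and the field turn by at most $\pi$. Hence the rotation number of the curve is at most $n$ in absolute value.

For each cell $c\neq p$, let $P_c$ be a simple curve from $p$ to the center of $c$, chosen as follows.
If $c$ is a node, then $P_c$ is a shortest path in $Q$. If $c$ is an edge, then $P_c$ is a shortest path to a corner of its tile, followed by half of a diagonal.
Rotating a field through a full turn across a thin neighborhood of $P_c$ moves one unit of index between the ends of $P_c$.
It changes the rotation number of each closed curve by its algebraic intersection number with $P_c$, up to sign.
Applying this operation $z(c)$ times for each $c\neq p$, we turn $\xi_0$ into a $z$-field $\xi$.

Let $C$ be a non-contractible cycle of $A$, let $W=W(C)$, and let $N=\lceil|W|/w\rceil$. Since $|W|\ge 2w$, we have $N\le\frac32|W|/w$.
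Let $\hat\Sigma$ be the covering space of $\Sigma$ that corresponds to the cyclic group generated by $C$.
It is an open annulus. The cycle $C$ lifts to a simple closed curve $\hat C$ that separates its two ends, and $W$ lifts to a closed walk $\hat W$ alongside $\hat C$.
We say that a curve in $\hat\Sigma$ is \emph{split} if its endpoints lie on different sides of $\hat C$.

We claim that a shortest path $P$ of $Q$ has at most $N$ split lifts. A split lift contains an edge crossed by $\hat C$, and thus a vertex of $\hat W$.
Divide $\hat W$ into $N$ subwalks with at most $w$ vertices each. Suppose that lifts $P_1$ and $P_2$ of $P$ meet the same subwalk, in vertices $v_1$ and $v_2$, respectively.
The part of the subwalk between $v_1$ and $v_2$ projects to a walk of length less than $w$ with both ends on $P$. The subpath of $P$ between these ends is no longer than this walk.
Together they form a closed walk of length less than $2w$, which is contractible. Hence $v_2$ lies on $P_1$, and $P_1=P_2$. This proves the claim.

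The algebraic intersection number of $C$ with a path is the signed count of the split lifts of the path, and $C$ crosses half of a diagonal at most once.
Therefore,
\begin{equation}\label{eq-move}
|\rot_\xi(C)-\rot_{\xi_0}(C)|\le(2g-2)(N+1).
\end{equation}
The claim also shows that the total number $\nu$ of split lifts of $\lambda_1,\ldots,\lambda_{2g}$ is at most $6gN$.

It remains to bound $\rot_{\xi_0}(C)$. Call a lift of $p$ \emph{left} or \emph{right} according to the side of $\hat C$ on which it lies.
The lifts of $\Pi$ tile $\hat\Sigma$. We form a region $R$ as follows. It contains every lift of $\Pi$ whose corners are all left.
From a lift that has corners of both kinds, we cut off each maximal interval of right corners by the chord between the midpoints of the two sides that leave the interval,
and we put the rest in $R$. Then $R$ contains exactly the left lifts of $p$. Its boundary $C'$ is a disjoint union of simple closed curves with $\nu$ chords in total.
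Consequently, the rotation numbers of these curves relative to the lift of $\xi_0$ sum to at most $\nu$ in absolute value.

Only finitely many lifts of $\Pi$ meet $\hat C$, and outside them $R$ coincides with the left side of $\hat C$.
Choose a simple closed curve $C_0$ homotopic to $\hat C$ that avoids the lifts of $p$ and lies to the left of all these polygons.
Let $R_1$ be the annulus between $C_0$ and $\hat C$, and let $R_2$ be the part of $R$ to the right of $C_0$.
These two compact surfaces contain the same lifts of $p$. Applying the Poincaré--Hopf theorem to both, we see that $\rot_{\xi_0}(C)$ differs from
the total rotation number of $C'$ by $\chi(R_1)-\chi(R_2)=-\chi(R_2)$.
Each component of $R_2$ is planar and has non-empty boundary, and there are at most $\nu+1$ boundary curves. Hence $|\chi(R_2)|\le\nu+1$, and so $|\rot_{\xi_0}(C)|\le 2\nu+1$.
By (\ref{eq-move}), we conclude that
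$$|\rot_\xi(C)|\le 12gN+1+(2g-2)(N+1)\le 16gN\le 24g\,|W|/w.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Observation~\ref{obs-easy}, (a) implies (b) and (b) implies (c). Suppose that $z$ is a locally feasible surplus.
Let $\xi$ be the field from Lemma~\ref{lemma-field}, and let $x$ be the $d$-flow obtained from it by Lemma~\ref{lemma-slack}.
By Lemma~\ref{lemma-minmax}, it suffices to show that $\int_C x\le\fw(C)$ for every cycle $C$ of $A$.
\begin{itemize}
\item If $C$ has a disk on its left, then the inequality follows from (\ref{eq-disk}) and local feasibility.
\item Suppose that $C$ has a disk $U$ on its right. If $C$ is a diamond, then $\int_C x=3-3z(U)<4=\fw(C)$.
Otherwise, $\rot_\xi(C)=-1-z(U)<0\le L(C)$, and the inequality follows from Lemma~\ref{lemma-slack}.
\item Suppose that $C$ is non-contractible. As the face-width is at least $144g$, Lemma~\ref{lemma-field} and (\ref{eq-lw}) give
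$3\,\rot_\xi(C)\le|W(C)|/2\le L(C)$. The inequality again follows from Lemma~\ref{lemma-slack}.\qedhere
\end{itemize}
\end{proof}

The whole surplus can sometimes be placed at one node. Call a node \emph{spacious} if every cycle of $\tilde Q$ that has a lift of this node in its interior has length at least $12g-6$.

\begin{lemma}\label{lemma-spacious}
If $G$ is essentially $3$-connected and has a spacious node $v$, then the surplus with $z(v)=2g-2$ is locally feasible.
\end{lemma}
\begin{proof}
Let $C$ be a cycle of $A$ with a disk $U$ on its left. If $C$ is a diamond, then $d(U)=-3<\capa(U)$.
Otherwise, $U$ contains a node. A $z$-field exists by Lemma~\ref{lemma-field}, so (\ref{eq-disk}), (\ref{eq-ph}) and Lemma~\ref{lemma-slack} give
$\capa(U)-d(U)=L(C)-3-3z(U)$. By (\ref{eq-lw}), it suffices to show that $|W(C)|\ge 6+6z(U)$.

Lift $C$ and $U$ to the universal cover. Let $X$ be the set of nodes in the lifted disk, and let $D$ be the union of the tiles that have a corner in $X$.
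An edge $e$ on the boundary of $D$ has no end in $X$, and it is a side of a tile with a corner in $X$.
This tile contains a run of $C$. It cannot contain two runs, since then $C$ would cross all its sides, including $e$. Hence $e$ belongs to $W(C)$.

Each node of $X$ is an interior point of $D$, and thus it lies inside a cycle formed by boundary edges of $D$. This cycle has length at most $|W(C)|$.
Since $\tilde Q$ is bipartite, Lemma~\ref{lemma-ess} gives $|W(C)|\ge 6$. If $v\in U$, then $|W(C)|\ge 12g-6=6+6z(U)$, as $v$ is spacious.
\end{proof}

Thus the conclusion of Conjecture~\ref{conj} holds for the following maps.

\begin{corollary}
Every essentially $3$-connected map of genus $g\ge 2$ and face-width at least $144g$ that has a spacious node has a Schnyder wood.
\end{corollary}

To prove Theorem~\ref{thm-tight}, we put a spacious node on one side of a short separating cycle, and most of the handles on the other side.

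\begin{proof}[Proof of Theorem~\ref{thm-tight}]
Let $k=\lfloor g/4\rfloor$, and let $K$ be a multiple of $3k$ that is much larger than $g$. We denote the first coordinate in space by $s$.
Take the union of $B(g-1,k)$ with the mirror image of $B(1,K)$ in the plane $s=0$. Its boundary has genus $g$, and the unit squares again form
a polyhedral map whose vertices have degree at most five.
The part of the surface with $-2K\le s\le -K$ includes two flat tubes, each of length $K$ and circumference $4K$.
In the middle of one flat side of one of these tubes, merge a block of $K/3\times K/3$ squares into a single face $F$.
The resulting map $M$ is polyhedral. Let $G=S(M)$, and let $F$ also denote the corresponding face of $G$.

A closed curve that meets $G$ in fewer than $k/4$ points and passes through $F$ stays within distance $k/2$ of $F$, and so it is contractible.
The curves that avoid $F$ are treated as in the proof of Theorem~\ref{thm-counter}. Hence the face-width of $G$ is at least $k/4$.

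In the universal cover, the tube lifts to an infinite flat strip. Fix a lift of $F$ in this strip, and take every second edge on one of its sides parallel to the strip.
From each of these edges, follow a row of squares away from $F$, and then turn into a column of squares and follow it along the strip forever.
By nesting the turns, we obtain at least $12g$ pairwise disjoint infinite paths of squares.
Each of them gives an infinite path in $\tilde Q$ starting in the lift of $F$, since consecutive faces along it are joined through a triangle of the snub.
These paths of $\tilde Q$ share only their first vertex, and every cycle that has this vertex in its interior meets all of them.
Hence $F$ is spacious, and $G$ has a locally feasible surplus by Lemma~\ref{lemma-spacious}.

The plane $s=1$ meets $M$ in a cycle of length $8k$. The angles of $M$ at the vertices of this cycle on the side $s>1$ form a cycle $Y$ of length $16k$ in $G$.
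The cycle $Y$ bounds a subsurface of genus $g-1$ that does not contain $F$. Let $U$ be the set of cells of $G$ in this subsurface, including those of $Y$.
By Euler's formula, $U$ has $2g-3$ more edges than nodes.
Suppose that $G$ has a supply. By Observation~\ref{obs-three}, it contains exactly three incidences of each cell in $U$.
Hence at least $3(2g-3)$ incidences join an edge in $U$ to a node outside $U$. The only such incidences are the outer sides of the edges of $Y$,
and their number is $16k\le 4g<6g-9$. This contradiction shows that $G$ has no supply, and thus no Schnyder wood.
\end{proof}

\section{Maps of small face-width}\label{sec-np}

We now use short non-contractible cycles of zero slack to force the labels. Let $T$ be a simple triangulation of an oriented surface, possibly the sphere,
and let $abc$ be one of its faces, listed counterclockwise.
To \emph{stack} this face, we add a vertex $v$ inside it and join $v$ to $a$, $b$ and $c$.
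To \emph{twist} it, we stack it and then reverse the cyclic order of the edges at $v$.
Twisting replaces the triangle by a torus with one hole, which contains a single face of degree nine.
The faces of $T$ that we leave unchanged are called \emph{plain}.

\begin{lemma}\label{lemma-twistess}
A map $G$ obtained from $T$ by twisting a non-empty set of faces is essentially $3$-connected.
\end{lemma}
\begin{proof}
Let $G_0$ be the map on the torus that consists of one twisted triangle and one plain triangle with the same boundary.
Its lift is the hexagonal lattice with the vertices of one color class replaced by triangles. Hence $G_0$ is essentially $3$-connected.
For each twisted triangle of $G$, there is a continuous mapping from the surface of $G$ to that of $G_0$ which is the identity on this twisted triangle and sends the rest into the plain one.

Consider a contractible closed walk of length at most four in the radial map of $G$, in which no two cyclically consecutive edges are equal.
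By Lemma~\ref{lemma-ess}, it suffices to show that this walk bounds a tile.
If it visits only one face of $G$, then this face has two angles at the same vertex, and so it belongs to a twisted triangle.
The walk is then also a contractible walk in the radial map of $G_0$, where it must bound a tile. This tile is also a tile of $G$.

Otherwise, the walk is $u,f,u',f'$, where $f\neq f'$ and the vertices $u$ and $u'$ belong to $T$.
Suppose that $u=u'$. Then $f$ is twisted, and mapping to $G_0$ shows that the closed walk $u,f,u$ of length two is contractible there, which is impossible.
Hence $u\neq u'$, and the triangles of $T$ that correspond to $f$ and $f'$ share the edge $uu'$.
The walk uses the two angles of $f$ at the ends of this edge. This is clear if $f$ is plain, and it follows by mapping to $G_0$ if $f$ is twisted.
The same holds for $f'$, and thus the walk bounds the tile of $uu'$.
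\end{proof}

In a twisted triangle $abc$, the angle of $T$ at $a$ is divided into two angles $a^-$ and $a^+$, in counterclockwise order. We use the same notation at $b$ and $c$.
Along the sides $ab$, $bc$ and $ca$, the map $A$ has the arcs $a^-b^+$, $b^-c^+$ and $c^-a^+$.

\begin{lemma}\label{lemma-rigid}
In every Schnyder wood, the arcs $a^-a^+$, $b^-b^+$ and $c^-c^+$ of a twisted triangle have increment $1$, and the arcs $a^-b^+$, $b^-c^+$ and $c^-a^+$ have increment $0$.
Conversely, every labeling of these six angles with these increments extends to the angles at $v$ so that all arcs at $v$ and along the edges at $v$ have increment $0$ or $1$,
and the labels at $v$ are distinct.
\end{lemma}
\begin{proof}
Let $v_{ac}$, $v_{cb}$ and $v_{ba}$ be the angles at $v$. They appear in this counterclockwise order, and each is named after the two edges that bound it.
Since $v$ has degree three, their labels are $\sigma$, $\sigma+1$ and $\sigma+2$ for some $\sigma$.
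The diamond of the edge $va$ is $v_{ba},v_{ac},a^-,a^+$. Let $p_a$, $x_a$ and $q_a$ be the increments of the arcs $v_{ac}a^-$, $a^-a^+$ and $a^+v_{ba}$.
The fourth arc has increment $1$, so $p_a+x_a+q_a=2$, and in particular $p_a+q_a\ge 1$. Define the analogous values for $b$ and $c$.

The label of $a^-$ is $\sigma+p_a$, and that of $b^+$ is $\sigma+1-q_b$. Their difference $1-p_a-q_b$ is congruent to $0$ or $1$, and hence $p_a+q_b\le 1$.
Symmetrically, $p_b+q_c\le 1$ and $p_c+q_a\le 1$. The sum of the six values $p_a,\ldots,q_c$ is therefore both at least three and at most three,
and all six inequalities are tight. This gives the first claim.

For the converse, let $\sigma$ be one less than the label of $a^-$. Then $p_a=p_b=p_c=1$ and $q_a=q_b=q_c=0$.
\end{proof}

Given a Schnyder wood, we assign a \emph{color} to each side of each triangle of $T$.
In a twisted triangle, the color of a side is the common label of the two angles at its ends.
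By Lemma~\ref{lemma-rigid}, these colors decrease by one as we go counterclockwise around the triangle.
In a plain triangle, the labels at the ends of a side are $i$ and $i+1$ in counterclockwise order, and the color of the side is $i+2$. These colors increase by one counterclockwise.

The diamond of an edge of $T$ has labels $(i,i+1,j,j+1)$, $(i,i+1,j,j)$ or $(i,i,j,j)$, according to whether none, one or both of the incident triangles are twisted.
Its increments lie in $\{0,1\}$ exactly when $j\neq i$, $j=i+2$ or $j=i$, respectively.
Moreover, the increments in Lemma~\ref{lemma-rigid} make the labels non-constant on the face of degree nine and at $a$, $b$ and $c$. We thus obtain the following.

\begin{observation}\label{obs-colors}
Let $G$ be obtained from $T$ by twisting some faces, so that each vertex of $T$ lies on a twisted triangle.
Then $G$ has a Schnyder wood if and only if the sides of the triangles of $T$ can be colored by $\ZZ_3$ so that
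\begin{itemize}
\item the colors increase by one counterclockwise around each plain triangle, and decrease by one around each twisted triangle, and
\item the two sides of an edge have different colors if both incident triangles are plain, and the same color otherwise.
\end{itemize}
\end{observation}

For example, draw a triangle in the sphere and twist both its faces. This gives $K_5$ minus an edge, drawn in the surface of genus two.
The colors on the two sides of the triangle would have to agree, but they decrease in opposite directions. Hence this map is another counterexample to Conjecture~\ref{conj}.
It does have a supply: direct the triangle cyclically, choose the tail and both sides of each of its edges, and choose both ends and one side of each other edge.
So the implication from (b) to (a) in Theorem~\ref{thm-main} also needs some assumption on the face-width.

\begin{proof}[Proof of Theorem~\ref{thm-np}]
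The problem is clearly in NP. We reduce from $3$-colorability of planar graphs~\cite{gjs}.
Let $H$ be a simple plane graph. Adding vertices of degree two does not affect $3$-colorability, so we can assume that $H$ is $2$-connected.
The barycentric subdivision $T_1$ of $H$ is then a simple triangulation.
Let $J$ be the set of its edges that join the midpoint of an edge of $H$ to the center of a face of $H$.
Each face of $T_1$ has exactly one side in $J$. The edges of $J$ divide the sphere into \emph{regions}, one for each vertex of $H$,
and two regions share an edge exactly when the corresponding vertices are adjacent.

Color the edges of $T_1$ by $\ZZ_3$ according to their three types, and denote this coloring by $\kappa$. Each face has sides of all three colors.
Call a face \emph{positive} if the colors increase counterclockwise, and \emph{negative} otherwise.
When we stack a face, we extend $\kappa$ by giving each new edge the color of the side that it does not meet.
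The three new faces then have the sign opposite to that of the old face.

First, stack each positive face of $T_1$, so that all faces become negative. Next, stack each face that has a side in $J$,
and then stack the two of the three resulting faces that have no side in $J$. Let $T$ be the resulting triangulation.
A face of $T$ is positive if and only if it has a side in $J$, and it then has exactly one such side.
Hence the edges of $J$ are exactly those with positive faces on both sides, and every vertex lies on a negative face.

Let $G$ be obtained from $T$ by twisting all negative faces. The graph of $G$ is that of a stacked copy of $T$, so it is simple and $3$-connected.
The map $G$ is essentially $3$-connected by Lemma~\ref{lemma-twistess}, and it can be constructed in polynomial time.

A coloring of the sides satisfies the first condition of Observation~\ref{obs-colors} exactly when it differs from $\kappa$ by a constant on each triangle.
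The second condition says that these constants agree across every edge not in $J$ and differ across every edge in $J$.
Equivalently, they are constant on each region and form a proper $3$-coloring of $H$. Therefore, $G$ has a Schnyder wood if and only if $H$ is $3$-colorable.
\end{proof}

\end{document}
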